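\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\M}{\mathbf M}
\newcommand{\g}{\mathbf g}
\newcommand{\A}{\mathrm A}
\newcommand{\G}{\mathrm G}
\newcommand{\PP}{\mathrm P}
\newcommand{\B}{\mathrm B}
\newcommand{\AL}{\mathrm A^{\mathrm L}}
\newcommand{\SL}{\mathrm S^{\mathrm L}}
\newcommand{\GL}{\mathrm G^{\mathrm L}}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\mathrm e}

\title{Law of large numbers for greedy animals and paths:\\ arbitrary ergodic environments and masses of both signs}
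\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest mass that an animal or a path of given length can collect in a stationary ergodic environment. For marked point processes on $\R^d$, Verges proved a law of large numbers under an integrability assumption and for endpoints aligned with the origin. We remove both restrictions. On $\Z^d$ we also treat masses of both signs and self-avoiding paths, with no condition on the positive part. The law of large numbers holds for animals if the negative part is integrable, and for self-avoiding paths if it lies in the Lorentz space $\mathrm L^{d,1}$. Examples show that both conditions are sharp. For i.i.d.\ masses no condition is needed, which proves a conjecture of Chang and Zheng. The main new tool is deterministic: a lattice walk can be made self-avoiding by changing its vertex set only within a bounded distance of its multiple points.
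\end{abstract}

\section{Introduction}
\subsection{Context}
Let $d\ge2$ and give each vertex $v\in\Z^d$ a random mass $\m(v)\in\R$. The mass of a finite set is the sum of the masses of its vertices. Let $\AL(n)$ be the largest mass of a \emph{lattice animal} (a connected set) with $n$ vertices that contains the origin. Let $\SL(n)$ be the largest mass of a self-avoiding path with $n$ vertices that starts at the origin. The basic question is whether there are constants $\mathbf a$ and $\mathbf s$ such that, almost surely,
\begin{equation}\label{eq:LLN}
\frac{\AL(n)}n\longrightarrow\mathbf a\qquad\text{and}\qquad\frac{\SL(n)}n\longrightarrow\mathbf s .
\end{equation}
To state the known answers, define for a random variable $Z\ge0$ and $s\ge1$ the Lorentz quasi-norm
\[
\|Z\|_{d,s}:=\Big(\int_0^\infty t^{s-1}\,\Pb(Z>t)^{s/d}\,\mathrm dt\Big)^{1/s}.
\]
It is finite for $s=d$ exactly when $Z$ has a $d$-th moment. We put $s_*:=2d/(d+1)$.

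For i.i.d.\ nonnegative masses, Cox, Gandolfi, Griffin and Kesten \cite{CGGK,GK} proved \eqref{eq:LLN} with finite limits when $\E[\m(0)^d(\log^+\m(0))^{d+\eps}]<\infty$. Martin \cite{Mar} relaxed this to $\|\m(0)\|_{d,1}<\infty$. Ganguly, Ginsburg and Nam \cite{GGN} showed that a $d$-th moment is not enough when $d=2$. Recently Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2} showed that the exact condition for linear growth is $\|\m(0)\|_{d,s_*}<\infty$.

For i.i.d.\ masses of both signs, Dembo, Gandolfi and Kesten \cite{DGK} proved the first half of \eqref{eq:LLN} when the positive part satisfies the condition of \cite{CGGK}. Their method does not extend to paths. Chang and Zheng \cite{CZ} proved the second half when, in addition, the negative part has a fourth moment, and conjectured that this last assumption can be dropped.

Verges \cite{Ver} removed independence. He considered ergodic marked point processes on $\R^d$, and proved a law of large numbers for animals and paths joining two points $Lx$ and $Ly$. He assumed that the expected maximal mass grows at most linearly and that $x$ and $y$ are colinear. His result contains the first half of \eqref{eq:LLN} for nonnegative ergodic masses. His paths may revisit vertices, so it does not contain the second half.

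This article has three goals.
\begin{enumerate}
\item Prove the theorem of \cite{Ver} for every ergodic marked point process and all endpoints.
\item Extend it, on the lattice, to self-avoiding paths and to masses of both signs, under sharp conditions.
\item Prove \eqref{eq:LLN} for every i.i.d.\ family of real masses.
\end{enumerate}

\subsection{Framework}
\paragraph{The continuous model.} We use the setting of \cite{Ver}, which builds on \cite{GM}. Fix a norm $\|\cdot\|$ on $\R^d$, with open and closed balls $\B$ and $\overline\B$, and distance $\mathrm d$. Consider a point process on $\R^d\times(0,\infty)$ with at most one atom above each point of $\R^d$. Let $\m(x)$ be the mark at $x$, or $0$ if there is none, and let $\m(D):=\sum_{x\in D}\m(x)$. We assume that the process is stationary and ergodic under the translations of $\R^d$.

A \emph{path} is a finite sequence of points of $\R^d$, and an \emph{animal} is a finite connected graph with vertices in $\R^d$. The length $\|\xi\|$ of either is the sum of the norms of its edges. Its mass is the mass of its vertex set. Let $\|x-y\|\le\ell$ and $q\in[0,\infty]$.
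\begin{itemize}
\item $\PP(x,y,\ell)$ is the supremum of $\m(\xi)$ over paths from $x$ to $y$ with $\|\xi\|\le\ell$.
\item $\A^{(q)}(x,y,\ell)$ is the supremum of $\m(\xi)-q\,\#\{z\in\xi:\m(z)=0\}$ over the empty animal and the animals with $\|\xi\|+\mathrm d(x,\xi)+\mathrm d(y,\xi)\le\ell$. Here $\infty\cdot0=0$.
\end{itemize}
We define $\PP(\ell)$ and $\A^{(q)}(\ell)$ by taking $x=0$ and dropping all reference to $y$. For $q=0$ we omit the exponent: $\A(x,y,\ell)$ is the supremum of the mass over animals of length at most $\ell$ containing $x$ and $y$. Skipping the massless vertices of a path, and exploring an animal depth first, give
\begin{equation}\label{eq:compare}
\PP(x,y,\ell)\le\A^{(q)}(x,y,\ell)\le\A(x,y,\ell)\le\A(x,x,\ell)\le\PP(x,x,2\ell).
\end{equation}
Finally, let
\[
\M:=\sup_{\ell\ge1}\frac{\E[\A(\ell)]}\ell\in[0,\infty],\qquad \cX:=\{(x,y,\ell)\in\R^d\times\R^d\times\R:\|x-y\|<\ell\}.
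\]

\paragraph{The lattice model.} Here $(\m(v))_{v\in\Z^d}$ is a stationary ergodic family of real variables. For $x,y\in\Z^d$, let $\AL(x,y,\ell)$ be the largest mass of a lattice animal with at most $\ell$ vertices containing $x$ and $y$. Let $\SL(x,y,\ell)$ be the largest mass of a self-avoiding path from $x$ to $y$ with at most $\ell$ vertices.

\subsection{Main results}
\begin{Theorem}\label{thm:cont}
In the continuous model, let $\G$ be $\PP$ or $\A^{(q)}$, with $q\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $\M<\infty$, there is a deterministic, concave, even function $\mathbf G:\B(0,1)\to[0,\M]$ such that, for every compact set $K\subseteq\cX$,
\begin{equation}\label{eq:main}
\sup_{(x,y,\ell)\in K}\left|\frac{\G(Lx,Ly,L\ell)}L-\ell\,\mathbf G\Big(\frac{y-x}\ell\Big)\right|\xrightarrow[L\to\infty]{}0
\qquad\text{and}\qquad\frac{\G(L)}L\xrightarrow[L\to\infty]{}\mathbf G(0),
\end{equation}
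almost surely and in $\mathrm L^1$.
\item If $\M=\infty$, then almost surely $\G(L)/L\to\infty$, and $\G(Lx,Ly,L\ell)/L\to\infty$ uniformly on compact subsets of $\cX$.
\end{enumerate}
\end{Theorem}
Theorems 1.3 and 1.4 of \cite{Ver} are part (i) for colinear $x$ and $y$. By Theorem~\ref{thm:cont}, the assumption $\M<\infty$ made there only decides whether the limit is finite. Since no integrability is required, the ergodic decomposition extends the almost sure statements to every stationary process, with random invariant limits.

\begin{Theorem}\label{thm:lattice}
In the lattice model, the following holds.
\begin{enumerate}[(i)]
\item If $\E[\m(0)^-]<\infty$, then $\AL(n)/n$ converges almost surely to a constant $\mathbf a\in(-\infty,\infty]$.
\item If $\|\m(0)^-\|_{d,1}<\infty$, then $\SL(n)/n$ converges almost surely to a constant $\mathbf s\in(-\infty,\infty]$.
\end{enumerate}
\end{Theorem}
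In particular \eqref{eq:LLN} holds for every nonnegative ergodic family. The analogue of \eqref{eq:main} holds as well.
\begin{Theorem}\label{thm:shape}
In the lattice model, assume that $\|\m(0)^-\|_{d,1}<\infty$ and take $\|\cdot\|=\|\cdot\|_1$. Let $\GL$ be $\AL$ or $\SL$, and assume that its limit in Theorem~\ref{thm:lattice} is finite. Then there is a deterministic, concave, even function $\mathbf G^{\mathrm L}:\B(0,1)\to\R$ such that, almost surely,
\[
\frac{\GL(\lfloor Lx\rfloor,\lfloor Ly\rfloor,L\ell)}L\xrightarrow[L\to\infty]{}\ell\,\mathbf G^{\mathrm L}\Big(\frac{y-x}\ell\Big).
\]
The convergence is uniform on compact subsets of $\cX$ for animals, and of $\cX\cap\{x\ne y\}$ for paths.
\end{Theorem}

\subsection{The special case of independent masses}
\begin{Theorem}\label{thm:iid}
Let $(\m(v))_{v\in\Z^d}$ be i.i.d.\ with any distribution on $\R$. Then \eqref{eq:LLN} holds with constants $\mathbf a,\mathbf s\in(-\infty,\infty]$. Both are finite if $\|\m(0)^+\|_{d,s_*}<\infty$, and both are infinite otherwise.
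\end{Theorem}
This contains Conjecture 1 of \cite{CZ}. The criterion in the last sentence comes from \cite{BSV1,BSV2}, which we use only in this proof. For the conjecture itself, Martin's bound \eqref{eq:martin} can be used instead.

\subsection{Around the assumptions}
The set $\cX$ in Theorem~\ref{thm:cont} cannot be replaced by its closure, and the conditions in Theorem~\ref{thm:lattice} are sharp in the following sense.
\begin{Proposition}\label{prop:sharp}
\begin{enumerate}[(i)]
\item There is an ergodic marked point process with $\M<\infty$ for which, with the Euclidean norm, the convergence in \eqref{eq:main} is not uniform on some bounded subset of $\cX$.
\item Let $\varphi\ge0$ be nondecreasing, with $\varphi(t)=o(t)$ at infinity. There is a stationary ergodic family $\m\le1$ with $\E[\varphi(\m(0)^-)]<\infty$ for which $\AL(n)/n$ has no limit with positive probability.
\item There is a stationary ergodic family $\m\le1$ with $\|\m(0)^-\|_{d,s}<\infty$ for every $s>1$ for which $\SL(n)/n$ has no limit with positive probability.
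\end{enumerate}
\end{Proposition}
Thus a first moment of the negative part suffices for animals, while a $d$-th moment does not suffice for paths.

\subsection{Outline of the paper}
Section~\ref{sec:cont} proves Theorem~\ref{thm:cont}. From \cite{Ver} we keep two ideas. One is to start from a superadditive process along a line. The other is to bound the mass of an animal or path by prolonging it on both sides with nearly optimal pieces. The difficulty is that the prolongations may collect the same atoms as the original object. In \cite{Ver} this is prevented by geometric constraints. Here we place the prolongations in one of $N$ disjoint parallel tubes, and one of these carries at most a fraction $1/N$ of the mass.

For self-avoiding paths even a small overlap is forbidden, and erasing loops could discard most of the path. Section~\ref{sec:repair} proves that no loop has to be erased. For $D\subseteq\Z^d$, let $D^{+r}$ be the set of vertices within $\|\cdot\|_\infty$-distance $r$ of $D$.
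\begin{Theorem}\label{thm:repair}
There is an integer $R=R(d)$ with the following property. Let $\omega$ be a nearest-neighbor walk from $a$ to $b$ in $\Z^d$, and let $I$ be the set of vertices that it visits more than once. If $a,b\notin I^{+R}$, there is a self-avoiding path from $a$ to $b$ that has the same vertices as $\omega$ outside $I^{+R}$.
\end{Theorem}
Section~\ref{sec:lattice} combines this result with the tube argument to prove Theorems~\ref{thm:lattice} and~\ref{thm:shape}. Section~\ref{sec:iid} proves Theorem~\ref{thm:iid}, and Section~\ref{sec:examples} proves Proposition~\ref{prop:sharp}. Three general lemmas are placed in the Appendix.

\subsection{Related works and open questions}
\paragraph{First-passage percolation.} For nonpositive masses, Theorem~\ref{thm:shape} is a length-constrained version of Boivin's shape theorem \cite{Boi}, which also assumes $\mathrm L^{d,1}$. We borrow two ideas from that subject. Uniformity is obtained by moving to a nearby typical base point (Lemma~\ref{lem:net}), and cheap connections are found by averaging over segments (Lemma~\ref{lem:connect}).

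\paragraph{The boundary of $\cX$.} For Poisson processes under Martin's condition and the Euclidean norm, Verges \cite{VerP} proved that $\mathbf G$ vanishes on the unit sphere, and deduced uniform convergence up to the boundary for colinear endpoints. It would be interesting to characterize the environments in which $\mathbf G$ vanishes there.

\paragraph{Masses of both signs.} We only consider almost sure convergence for signed masses. We also leave open the version of Theorem~\ref{thm:shape} in which the number of vertices is prescribed exactly.

\subsection{Notations}
The canonical basis is $(\e_i)$. We identify paths and animals with their vertex sets. The concatenation of two paths, or the union of two animals with a common vertex, is written $\xi*\xi'$. A lattice path is \emph{monotone} if each coordinate is monotone along it. For a random variable $Z$, we write $Z\circ\theta_z$ for its value in the environment seen from $z$, and $Z[f]$ for its value when the masses are replaced by $f$. For a function $f$ and a set $D$, we put $f(D):=\sum_{x\in D}f(x)$.

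We use the ergodic theorems of Birkhoff and Wiener, and Kingman's theorem in the following form (see \cite{Kre}). If $X(s,t)$ is stationary, integrable and superadditive, and $\gamma:=\sup_n\E[X(0,n)]/n<\infty$, then $X(0,n)/n$ converges almost surely and in $\mathrm L^1$ to a variable with mean $\gamma$.

\section{LLN in the continuous model}\label{sec:cont}
Fix $\G$. For a Borel set $D\subseteq\R^d$, define $\G_D(x,y,\ell)$ like $\G(x,y,\ell)$, with $\m(\xi\cap D)$ in place of $\m(\xi)$. The length constraint and the penalty are unchanged. This quantity is nonnegative, and depends on $D$ only through $D\cap\overline\B(x,\ell)$. If $D$ and $D'$ are disjoint, then
\begin{equation}\label{eq:glue}
\G_{D\cup D'}(x,z,\ell+\ell')\ge\G_D(x,y,\ell)+\G_{D'}(y,z,\ell').
\end{equation}
For paths this follows by concatenation. For animals, join the vertices of the two animals that are closest to $y$. Applying \eqref{eq:glue} with $D'=\emptyset$ gives
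\begin{equation}\label{eq:mono}
\G_D(x,y,\ell)\le\G_D(x',y',\ell')\qquad\text{if }\ell'\ge\ell+\|x-x'\|+\|y-y'\|.
\end{equation}

\subsection{Pointwise convergence}
Fix $u\in\B(0,1)\setminus\{0\}$ and a linear form $\phi$ with $\phi(u)=1$. For $s<t$, put
\[
S(s,t):=\{s\le\phi<t\},\qquad X(s,t):=\G_{S(s,t)}(su,tu,t-s).
\]
The process $X$ is nonnegative, stationary and, by \eqref{eq:glue}, superadditive. Let
\[
g(u):=\sup_{n\ge1}\frac{\E[X(0,n)]}n=\lim_{t\to\infty}\frac{\E[X(0,t)]}t\in[0,\M].
\]
Fix an integer $C\ge2$ such that $\overline\B(0,1)\subseteq\{|\phi|<C\}$ and $2C(1-\|u\|)\ge1$. By \eqref{eq:mono},
\begin{equation}\label{eq:dom}
\G(0,0,n)\le X(-Cn,Cn).
\end{equation}

\begin{Proposition}\label{prop:point}
If $\M<\infty$, then $\G(0,Lu,L)/L\to g(u)$ almost surely, and $(\A(L)/L)_{L\ge1}$ is uniformly integrable. If $\M=\infty$, then $\A(L)/L\to\infty$ almost surely.
\end{Proposition}
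In particular, when $\M<\infty$, $g(u)$ does not depend on $\phi$. The proof relies on the next lemma. A \emph{tube} is a set of the form $z+\R u+\overline\B(0,k)$.
\begin{Lemma}\label{lem:tubes}
Let $c<g(u)$. Almost surely there are infinitely many pairwise disjoint tubes $\Theta$ such that, for all integers $a<a'$ and all large $n$,
\[
\G_{\Theta\cap S(an,a'n)}\big(anu,a'nu,(a'-a)n\big)\ge(a'-a)nc .
\]
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Lemma~\ref{lem:tubes} gives $\liminf X(0,n)/n\ge g(u)$ almost surely. If $\M=\infty$, take $\G=\A$. Then $g(u)=\infty$ by \eqref{eq:dom}, and $\A(n)\ge X(0,n)$ gives the claim.

Assume now that $\M<\infty$. The limit in Kingman's theorem has mean $g(u)$ and is at least $g(u)$, so it equals $g(u)$. By Lemma~\ref{lem:twosided}, $\limsup X(-n,n)/(2n)\le g(u)$. Applying this and \eqref{eq:dom} with $\G=\A$, we see that $\A(n)/n$ is uniformly integrable and that $\limsup\A(n)/n\le2C\M$.

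Since $\G(0,nu,n)\ge X(0,n)$, only the upper bound remains. Let $c<g(u)$ and take $N$ of the tubes given by Lemma~\ref{lem:tubes}. Any $\xi$ that is admissible for $\G(0,nu,n)$ has mass at most $\A(n)$, so it has mass at most $\A(n)/N$ in one of these tubes. Hence one of them, say $\Theta$, satisfies
\[
\G_{S(-Cn,Cn)\setminus\Theta}(0,nu,n)\ge\G(0,nu,n)-\A(n)/N .
\]
The sets $\Theta\cap S(-Cn,0)$, $S(-Cn,Cn)\setminus\Theta$ and $\Theta\cap S(n,Cn)$ are disjoint. By \eqref{eq:glue}, for large $n$,
\[
X(-Cn,Cn)\ge Cnc+\G(0,nu,n)-\A(n)/N+(C-1)nc .
\]
Therefore $\limsup\G(0,nu,n)/n\le2Cg(u)-(2C-1)c+2C\M/N$. Let $N\to\infty$ and $c\to g(u)$. The map $L\mapsto\G(0,Lu,L)$ is nondecreasing by \eqref{eq:mono}, so the limit also holds along the reals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tubes}]
Choose $k$ and $H$ such that $\E[X(0,k)\wedge H]>kc$, and put $\beta_i^z:=(X(ik,(i+1)k)\wedge H)\circ\theta_z$. By Birkhoff's theorem, the averages of $(\beta_i^z)_{i\ge0}$ and of $(\beta_i^z)_{i<0}$ have a common limit. Call $z$ \emph{good} if this limit exceeds $kc$. This has positive probability, so by ergodicity the good points almost surely have positive density. A finite union of tubes has density zero. We can therefore choose good points one after another so that the tubes $\Theta^z:=z+\R u+\overline\B(0,k)$ are pairwise disjoint.

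Let $z$ be good, and choose $b\ge|\phi(z)|$ with $b(1-\|u\|)\ge\|z\|$. Consider the indices $i$ with $[ik,(i+1)k]\subseteq[an+b,a'n-b]$. The corresponding variables $\beta_i^z$ count atoms in disjoint subsets of $\Theta^z\cap S(an,a'n)$. Moreover $\|z+su\|\le|s|$ whenever $|s|\ge b$, so there is enough length to join the first block to $anu$ and the last one to $a'nu$. By \eqref{eq:glue} and \eqref{eq:mono}, the left-hand side in the lemma is at least the sum of these $\beta_i^z$. This sum exceeds $(a'-a)nc$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}
Assume first that $\M<\infty$. Let $u_1,u_2\in\B(0,1)$ be linearly independent, and choose $\phi$ with $\phi(u_1)=\phi(u_2)=1$. For $0<\theta<1$, apply \eqref{eq:glue} with the slabs $S(0,\theta L)$ and $S(\theta L,L)$, take expectations and let $L\to\infty$. This gives
\[
g(\theta u_1+(1-\theta)u_2)\ge\theta g(u_1)+(1-\theta)g(u_2).
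\]
By Lemma~\ref{lem:concave}, $g$ extends to a concave function $\mathbf G$ on $\B(0,1)$. It is even because $\G(0,Lu,L)$ and $\G(0,-Lu,L)$ have the same law. Put $\Gamma(v,\ell):=\ell\,\mathbf G(v/\ell)$, which is continuous on $\{\|v\|<\ell\}$.

Let $K\subseteq\cX$ be compact, and let $\kappa\in(0,1)$ be such that $\ell\ge\|x-y\|+\kappa$ on $K$. Let $0<\eps<\kappa/10$. Choose a finite set $F$ of pairs $(v,\ell')$ with $0<\|v\|<\ell'$ so that, for each $(x,y,\ell)\in K$, there are $(v,\ell_-),(v,\ell_+)\in F$ with
\[
\|v-(y-x)\|\le\eps,\qquad 3\eps\le\ell-\ell_-\le4\eps,\qquad3\eps\le\ell_+-\ell\le4\eps .
\]
By Proposition~\ref{prop:point} there is an almost surely finite $T$ such that $|\G(0,Lv,L\ell')-L\Gamma(v,\ell')|\le\eps L$ for all $L\ge T$ and $(v,\ell')\in F$. By Lemma~\ref{lem:net}, for large $L$ and every $(x,y,\ell)\in K$, there is $z$ with $\|z-Lx\|\le\eps L$ and $T\circ\theta_z\le L$. By \eqref{eq:mono},
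\[
\G(z,z+Lv,L\ell_-)\le\G(Lx,Ly,L\ell)\le\G(z,z+Lv,L\ell_+).
\]
Thus $\G(Lx,Ly,L\ell)/L$ lies between $\Gamma(v,\ell_-)-\eps$ and $\Gamma(v,\ell_+)+\eps$. Since $\Gamma$ is uniformly continuous on compact sets, the first convergence in \eqref{eq:main} holds almost surely. The second follows from
\[
\G(0,0,L)\le\G(L)\le\sup_{\|y\|\le1}\G(0,Ly,(1+\eps)L)
\]
and from $\mathbf G\le\mathbf G(0)$. All these variables are bounded by $\A(C'L)$ for some constant $C'$, so uniform integrability gives convergence in $\mathrm L^1$.

Assume now that $\M=\infty$. By Proposition~\ref{prop:point} and \eqref{eq:compare}, $\PP(0,0,L)/L\to\infty$, hence $\G(L)/L\to\infty$. Fix any $c>0$. By Lemma~\ref{lem:net}, for large $L$ and every $(x,y,\ell)\in K$ there is $z$ with $\|z-Lx\|\le\kappa L/4$ and $\PP(z,z,\kappa L/2)\ge cL$. Then $\G(Lx,Ly,L\ell)\ge cL$ by \eqref{eq:mono}. \qed

\section{Making a walk self-avoiding}\label{sec:repair}
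A \emph{linear forest} is a finite graph with vertices in $\Z^d$ whose components are paths with at least one edge. Its edges need not be lattice edges. Its \emph{ends} are its vertices of degree one. Sites that do not belong to it are \emph{free}, and have degree zero. Theorem~\ref{thm:repair} follows from a local statement.

\begin{Proposition}\label{prop:local}
There is a finite set $W\supseteq\{0\}^{+2}$ with the following property. Let $F$ be a linear forest in which every edge touching $W$ is a lattice edge. By deleting and adding lattice edges inside $W$, one can turn $F$ into a linear forest with no end in $W\setminus\{0,\e_d\}$.
\end{Proposition}

\subsection{Proof of Theorem~\ref{thm:repair}}
Choose $\rho$ with $W\subseteq\{0\}^{+\rho}$ and put $R:=2\rho+1$. We may assume that $I\neq\emptyset$. List the vertices of $\omega$ in the order of their first visits, and join consecutive ones. Add an auxiliary edge from $b$ to $a$. We obtain a cycle with the same vertex set as $\omega$. Call \emph{jumps} its non-lattice edges other than the auxiliary one. Between two consecutive first visits the walk stays in $I$, so both extremities of a jump lie in the same component of $I^{+1}$.

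Let $Z$ be a connected component of $I^{+(\rho+1)}$ that contains a jump. The set $Z+W$ is contained in $I^{+R}$, so it contains neither $a$ nor $b$. It does not touch the jumps of other components either, because a point within distance $\rho$ of such a jump belongs to the component of that jump.

Delete the jumps in $Z$. This leaves a linear forest with all its ends in $Z$. Let $z_0,\dots,z_N$ be a lattice walk in $Z$ that visits all of $Z$. Apply Proposition~\ref{prop:local} successively in $z_0+W,\dots,z_N+W$. Since $z_i$ and $z_i+\e_d$ belong to $z_{i+1}+W$, after step $i$ all ends lie in
\[
\{z_i,z_i+\e_d\}\cup\big(Z\setminus\{z_0,\dots,z_i\}\big).
\]
The final forest contains the auxiliary edge and has at most two ends. It is therefore a single path from $z_N$ to $z_N+\e_d$. Adding the edge between these two sites gives a cycle. It has no jump in $Z$, and no degree has changed outside $Z+W$.

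Repeat this for each component, then delete the auxiliary edge. \qed

\subsection{Proof of Proposition~\ref{prop:local}}
We first delete all edges inside $W$, and then only add edges, by two moves. Let $x$ be an end.
\begin{enumerate}[(M1)]
\item If a neighbor $y$ of $x$ is free, add the edge $xy$. The end moves to $y$.
\item If two neighbors of $x$ have degree at most one, at most one of them lies in the component of $x$. Join $x$ to one that does not.
\end{enumerate}
Both moves preserve linear forests, and $x$ ceases to be an end. To \emph{push} along a self-avoiding path whose sites other than the first are free means to repeat (M1) along it if its first site is an end, and to do nothing otherwise.

We use two lemmas, proved at the end of the section. Let $\Sigma_n:=\{y\in\N^j:y_1+\dots+y_j=n\}$, where $\N$ contains $0$ and $2\le j\le d$.
\begin{Lemma}\label{lem:simplex}
There is $k_0=k_0(d)\ge1$ such that the following holds for $n>k_0$. If the sites of $\Sigma_{n-1}$ are free, then by adding edges between $\Sigma_n$ and $\Sigma_{n-1}$ one can remove all ends from $\Sigma_n$.
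\end{Lemma}
\begin{Lemma}\label{lem:prism}
Let $Q$ be a finite connected graph with at least three vertices, and let $q\ne q'$ be vertices of $Q$. There is $H$ such that the following holds in any copy of $Q\times\{0,\dots,H\}$ in $\Z^d$. If the levels $1,\dots,H$ are free, then by adding edges of this copy one can remove all its ends, except possibly at $(q,H)$ and $(q',H)$.
\end{Lemma}

For $s\in\Z$ put $[s]:=\max(s,-1-s)$. The map $x\mapsto([x_1],\dots,[x_d])$ identifies each of the $2^d$ orthants with $\N^d$. Choose a large integer $t>3k_0+2$, and then a much larger integer $k$. Define
\[
W_0:=\Big\{x:\sum_i[x_i]\le k\Big\},\qquad Q:=\{-t,\dots,t-1\}^{d-1},\qquad\Pi:=W_0\cap(Q\times\Z).
\]
We call $x_d$ the height of $x$. Once the edges inside $W_0$ are deleted, all sites with $\sum_i[x_i]<k$ are free.

\emph{Step 1: outside the prism $\Pi$.} For $x\in W_0\setminus\Pi$, let $j<d$ be the first index with $[x_j]\ge t$. Partition $W_0\setminus\Pi$ into cells by fixing $j$, the orthant, and the values of $x_1,\dots,x_{j-1}$. In the coordinates
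\[
y=([x_j]-t,[x_{j+1}],\dots,[x_d]),
\]
a cell is a simplex $\Sigma_0\cup\dots\cup\Sigma_n$ with $n\ge k-dt>k_0$, and all its layers but the last are free. By Lemma~\ref{lem:simplex} we bring the ends of each cell to its layer $\Sigma_{k_0}$.

\emph{Step 2: into the prism.} Let $x$ be a site of such a layer. Its height satisfies $-k_0-1\le x_d\le k_0$. Push from $x$ along the following path: decrease $[x_j]$ until it equals $t-1-k_0+x_d$, then go up to height $k_0+1$. We check that these paths are disjoint.

Inside a cell they are distinct parallel segments. Inside $\Pi$, a path with index $j$ satisfies $[x_j]\ge t-2k_0-2>k_0$, and $[x_i]\le k_0$ for $j<i<d$. So paths with different indices do not meet. Two paths with the same index either lie in disjoint half-planes, or start at different heights. In the latter case the lower one turns upward closer to the axis, so they do not meet. Finally, all these paths avoid the two vertical columns over $0$ and $\e_1$.

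\emph{Step 3: inside the prism.} The other ends lie at the bottoms and tops of the columns of $\Pi$, at distance at least $k-dt$ from height $0$. Let $H$ be given by Lemma~\ref{lem:prism} for $Q$ and the vertices $0,\e_1$, and put $h:=k_0+H+4$.

Push the bottom ends up to height $-k_0-2-H$. Use the lemma to gather them in the columns over $0$ and $\e_1$, and push them up to height $k_0+1$. Apply the lemma again, to all ends at this height. This leaves at most two ends, which we push to $(0,h-1)$ and $(\e_1,h-2)$. In the same way, push the top ends down to height $h+2+H$, gather them, and push them to $(0,h)$ and $(\e_1,h+1)$.

Now push from these four sites in the direction $\e_1$, to the vertical segment $\{2\e_1\}\times\{h-2,\dots,h+1\}$. Apply Lemma~\ref{lem:prism} to this segment, with levels in the direction $\e_1$ and with two adjacent target vertices. There is room for this if $t$ is large. The only possible ends in $W_0$ are then two fixed sites $z$ and $z+\e_d$. For large $k$ we have $\{z\}^{+2}\subseteq W_0$, and $W:=W_0-z$ has the required property. \qed

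\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
Fix a prime $p>d$. Let $U$ be the set of $x\in\Sigma_n$ that have at least two nonzero coordinates and satisfy $\sum_ii\,x_i\equiv0\pmod p$. Each point of $U$ has at least two neighbors in $\Sigma_{n-1}$. Two points of $\Sigma_n$ with a common neighbor there differ by some $\e_i-\e_{i'}$, so they are not both in $U$. It is thus enough to match $\Sigma_n\setminus U$ injectively to neighbors in $\Sigma_{n-1}$. Indeed, we can then apply (M1) along the matching, and afterwards (M2) at each end in $U$.

By Hall's theorem it suffices to put nonnegative weights on the edges between the two layers, with total $1$ at each point of $\Sigma_n\setminus U$ and total at most $1$ at each point of $\Sigma_{n-1}$. Let $F(x):=\sum_i(x_i-p)^+$, and start from the weights
\[
w(x,x-\e_i):=(x_i-p)^+/F(x).
\]
The total at each $x\in\Sigma_n$ is $1$. The total at $y\in\Sigma_{n-1}$ is $(F(y)+s)/(F(y)+1)$, where $s$ is the number of coordinates of $y$ that are at least $p$. This is at most $1$ if $s\le1$, and is always at most $1+\delta$, where $\delta:=d/(n-dp)$.

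For each $y$ with $s\ge2$ we make the following correction. Let $y_a$ be a largest coordinate, and let $b\ne a$ satisfy $y_b\ge p$. The points
\[
x^r:=y+\e_a+r(\e_a-\e_b),\qquad0\le r<p,
\]
belong to $\Sigma_n$ and take all residues, so some $x^{r_*}$ lies in $U$. Subtract $\delta$ from $w(x^r,x^r-\e_a)$ for $0\le r\le r_*$, and add $\delta$ to $w(x^r,x^r-\e_b)$ for $0\le r<r_*$. Since $x^r-\e_b=x^{r+1}-\e_a$, this lowers the totals at $y$ and at $x^{r_*}$ by $\delta$, and changes no other total.

An edge $(x,x-\e_a)$ is decreased only if $x_a$ is a largest coordinate of $x$, in which case its initial weight is at least $1/d$. It is decreased at most $dp$ times, since $b$ and $r$ determine $y$. All weights therefore remain nonnegative when $n\ge dp+d^3p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prism}]
Suppose that all ends lie in $D\times\{s\}$ for a given set $D\subseteq Q$, and that the higher levels are free. Push them to level $s+1$, where all degrees are then at most one. By (M1) we may now replace a vertex of $D$ by a neighbor outside $D$. Alternatively, by (M2) we may remove from $D$ a vertex that has two neighbors in $D$. In a connected graph, replacements of the first kind link any two subsets of the same size. As long as $\#D\ge3$, we can thus move $D$ to a set containing a path with three vertices, and remove the middle one. Starting from $D=Q$, we reach $\{q,q'\}$ in a number of steps that does not depend on the forest.
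\end{proof}

\section{LLN for real masses}\label{sec:lattice}
In this section we prove Theorems~\ref{thm:lattice} and~\ref{thm:shape}. We assume that $\E[\m(0)^-]<\infty$, and fix $\GL\in\{\AL,\SL\}$.

\subsection{Drafts and bridges}
A \emph{competitor} from $x$ to $y$ is an animal containing $x$ and $y$ if $\GL=\AL$, and a self-avoiding path from $x$ to $y$ if $\GL=\SL$. For animals, a \emph{draft} is a competitor, and we put $I:=\emptyset$. For paths, a draft is any walk, and $I$ is its set of multiple points. For a draft $\omega$, define
\[
\m_*(\omega):=\m(\omega)-|\m|(I^{+R}),\qquad\#^*\omega:=\#\omega+\#I^{+R}.
\]
If the endpoints of $\omega$ are outside $I^{+R}$, Theorem~\ref{thm:repair} gives a competitor with the same endpoints, contained in $\omega\cup I^{+R}$, with mass at least $\m_*(\omega)$ and at most $\#^*\omega$ vertices. We call it the \emph{repair} of $\omega$. If $J$ is the set of vertices common to $\omega$ and $\omega'$, then
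\begin{equation}\label{eq:draft}
\m_*(\omega*\omega')\ge\m_*(\omega)+\m_*(\omega')-2|\m|(J^{+R}),\qquad\#^*(\omega*\omega')\le\#^*\omega+\#^*\omega'+\#J^{+R}.
\end{equation}

Let $v\in\Z^d\setminus\{0\}$, let $\ell>\|v\|_1$ be rational, and put $\phi(x):=\langle x,v\rangle/\langle v,v\rangle$. For integers $s<t$, a \emph{bridge} from $sv$ to $tv$ is a competitor whose vertices other than $tv$ lie in $\{s\le\phi<t\}$. Translates of bridges are also called bridges. Monotone paths from $sv$ to $tv$ are examples. Let $X(s,t)$ be the largest value of $\m(\xi\setminus\{tv\})$ over such bridges with $\#\xi\le(t-s)\ell+1$. This process is stationary and superadditive, and its negative part is integrable. Define
\begin{align*}
\Gamma(v,\ell)&:=\sup_{n\ge1}\frac{\E[X(0,n)]}n=\lim_{n\to\infty}\frac{\E[X(0,n)]}n,\\
\g&:=\sup\big\{\lambda\in\R:\Gamma(v,\ell)[\m-\lambda]>0\text{ for some }(v,\ell)\big\}.
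\end{align*}
We will show that $\g$ is the limit in Theorem~\ref{thm:lattice}. Straight paths give $\g\ge\E[\m(0)]>-\infty$. If $\g<\infty$, then $\m(0)$ is integrable and
\begin{equation}\label{eq:bounded}
-\ell\,\E[\m(0)^-]\le\Gamma(v,\ell)\le\ell\,\g^+.
\end{equation}

We rely on three lemmas, proved in Section~\ref{sec:lemmas}. Put $h(x):=|\m|(\{x\}^{+R})$. A \emph{tube} is now a set of the form $(z+k\Z v)^{+k\ell}$.
\begin{Lemma}\label{lem:ltubes}
Assume that $\g<\infty$. Let $c<\Gamma(v,\ell)$ and $\eta>0$. There is $H$ such that, almost surely, infinitely many pairwise disjoint tubes $\Theta$ have the following properties.
\begin{enumerate}[(a)]
\item For all integers $a<a'$ and all large $n$, there is a bridge from $anv$ to $a'nv$ with at most $(a'-a)n\ell+1$ vertices and mass at least $(a'-a)nc$. It leaves $\Theta$ only within a bounded distance of its endpoints.
\item For large $n$, the sum of $(h-H)^+$ over $\Theta\cap\{|\phi|\le n\}$ is at most $\eta n$.
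\end{enumerate}
\end{Lemma}
\begin{Lemma}\label{lem:upper}
Assume that $\g<\infty$, and let $\ell_0<\ell$. Almost surely $X(0,n)/n\to\Gamma(v,\ell)$, and
\[
\limsup_{n\to\infty}\frac1n\sup\big\{\m_*(\omega):\omega\text{ is a draft from }0\text{ to }nv,\ \#^*\omega\le n\ell_0\big\}\le\Gamma(v,\ell).
\]
\end{Lemma}
\begin{Lemma}\label{lem:connect}
Assume that $\g<\infty$ and $\|\m(0)^-\|_{d,1}<\infty$. Almost surely, for all $C,\eta>0$ there is $\delta>0$ such that the following holds for large $L$. Any $x,y\in\{0\}^{+CL}$ with $\|x-y\|_\infty\le\delta L$ are joined by a self-avoiding path $\pi$ with
\[
\#\pi^{+R}+|\m|(\pi^{+R})\le\eta L .
\]
\end{Lemma}
We call such a path a \emph{connector}. By \eqref{eq:draft}, attaching a connector to a draft lowers $\m_*$ by at most $3\eta L$ and raises $\#^*$ by at most $2\eta L$. Below, all parameters are taken in countable sets, so we may work on a single event of probability one.

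\subsection{Proof of Theorem~\ref{thm:lattice}}
\emph{Lower bound.} Let $\lambda<\g$ and replace $\m$ by $\m-\lambda$. Then $\E[X(0,k)]>0$ for some $v$, $\ell$ and $k$. By Birkhoff's theorem and ergodicity, there is almost surely $z\in\Z^d$ such that the averages of $\beta_i:=X(ik,(i+1)k)\circ\theta_z$ have a positive limit, possibly infinite.

Follow a fixed path from $0$ to $z$, then a monotone path to $z+i_0kv$, and erase loops. For large $i_0$, the last vertex is the unique maximizer of $\phi$ on this path. Continue with the bridges that realize $\beta_{i_0},\beta_{i_0+1},\dots$ To get exactly $n$ vertices, use as many whole bridges as possible, and a connected initial part of the next one, say of index $i\le n+i_0$. The resulting mass is at least
\[
\beta_{i_0}+\dots+\beta_{i-1}-\m^-\big(\{z+ikv\}^{+k\ell}\big)-O(1).
\]
The sum is positive for large $n$, and the next term is $o(n)$ because $\m(0)^-$ is integrable. For the original masses, this gives $\liminf\GL(n)/n\ge\lambda$.

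\emph{Upper bound.} We may assume that $\g<\infty$. Let $\lambda>\g$ and replace $\m$ by $\m-\lambda$, so that $\Gamma\le0$. We must show that $\limsup\GL(n)/n\le0$.

Let $\xi$ be an animal with $n$ vertices containing $0$. Let $\eps>0$ and $r:=\lceil\eps n\rceil$. Then $\xi\cup\{0,\e_1,\dots,r\e_1\}$ is a draft from $0$ to $r\e_1$ with at most $r(2+1/\eps)$ vertices. By Lemma~\ref{lem:upper}, uniformly in $\xi$,
\[
\m(\xi)\le o(n)+\sum_{j=0}^r|\m(j\e_1)|.
\]
By Birkhoff's theorem the last sum is asymptotic to $\eps n$ times a finite random variable. Letting $\eps\to0$ proves (i).

Now assume that $\|\m(0)^-\|_{d,1}<\infty$, and let $\xi$ be a self-avoiding path with $n$ vertices from $0$ to some $y$. Let $\eta>0$, take $\delta<1$ from Lemma~\ref{lem:connect} with $C=2$, and put $r:=\lfloor\delta n\rfloor$. Choose $v\in\Z^d\setminus\{0\}$ with $\|rv-y\|_\infty\le r$. This $v$ ranges over a finite set that does not depend on $n$. Attaching a connector from $y$ to $rv$ gives a draft $\omega$ with $\#^*\omega=O(r)$ and $\m_*(\omega)\ge\m(\xi)-3\eta n$. By Lemma~\ref{lem:upper}, $\m(\xi)\le3\eta n+o(n)$ uniformly in $\xi$. This proves (ii). \qed

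\subsection{Proof of Theorem~\ref{thm:shape}}
\emph{The limit function.} The function $\Gamma$ is nondecreasing in $\ell$, and $\Gamma(kv,k\ell)=k\Gamma(v,\ell)$ for integers $k\ge1$. Put $\Gamma_+(v,\ell):=\inf_{\ell'>\ell}\Gamma(v,\ell')$.

Let $v_1,v_2$ be linearly independent and let $c_i<\Gamma(v_i,\ell_i)$. Lemma~\ref{lem:ltubes} gives bridges from $-nv_1$ to $0$ and from $0$ to $nv_2$. They stay within a bounded distance of the lines $\R v_1$ and $\R v_2$, so they meet only in a bounded set. Their concatenation is a draft with
\[
\m_*\ge n(c_1+c_2)-O(1)\qquad\text{and}\qquad\#^*\le n(\ell_1+\ell_2)+O(1).
\]
By stationarity, the bound of Lemma~\ref{lem:upper} holds in probability for drafts starting from $-nv_1$. Hence $c_1+c_2\le\Gamma_+(v_1+v_2,\ell_1+\ell_2)$. Applying this with $\ell_1,\ell_2$ slightly increased, we obtain
\[
\Gamma_+(v_1+v_2,\ell_1+\ell_2)\ge\Gamma_+(v_1,\ell_1)+\Gamma_+(v_2,\ell_2).
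\]
By homogeneity, \eqref{eq:bounded} and Lemma~\ref{lem:concave}, there is a concave function $\mathbf G^{\mathrm L}$ on $\B(0,1)$ such that $\Gamma_+(v,\ell)=\ell\,\mathbf G^{\mathrm L}(v/\ell)$. Since $\Gamma_+(v,\ell')\le\Gamma(v,\ell)\le\Gamma_+(v,\ell)$ for $\ell'<\ell$, continuity gives $\Gamma=\Gamma_+$.

\emph{Uniform convergence.} Fix a compact set $K$ as in the statement, and a small $\eta>0$. Take $\delta\le\eta$ from Lemma~\ref{lem:connect}, with $C$ large in terms of $K$. Choose $\tau$ small compared with $\delta$, then $\eps$ small compared with $\tau$, and put $r:=\lceil\eps L\rceil$. Only finitely many pairs $(v,\ell')\in\Z^d\times\N$ occur below. By Lemmas~\ref{lem:upper} and~\ref{lem:net}, for large $L$, every point of $\{0\}^{+CL}$ is within distance $\eps L$ of a vertex $z$ such that, for all these pairs:
\begin{enumerate}[(a)]
\item every draft from $z$ to $z+rv$ with $\#^*\le r(\ell'-1)$ has $\m_*\le r(\Gamma(v,\ell')+1)$;
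\item some bridge from $z$ to $z+rv$ with at most $r\ell'+1$ vertices has mass at least $r(\Gamma(v,\ell')-1)$, not counting its last vertex.
\end{enumerate}
Let $(x,y,\ell)\in K$. For the upper bound, take such a $z$ near $Lx$, and $v\ne0$ with $\|rv-L(y-x)\|_\infty\le r$. Attach two connectors to an optimal competitor to get a draft from $z$ to $z+rv$. By (a) with $\ell':=\lceil(\ell+4\eta)L/r\rceil+1$,
\[
\GL(\lfloor Lx\rfloor,\lfloor Ly\rfloor,L\ell)\le r\Gamma(v,\ell')+r+6\eta L.
\]
For the lower bound, take $z$ near $Lx+\tau L(y-x)$, and $v\neq0$ with $\|rv-(1-2\tau)L(y-x)\|_\infty\le r$. Let $\ell':=\lfloor(\ell-5\eta)L/r\rfloor$. Join the bridge given by (b) to $\lfloor Lx\rfloor$ and $\lfloor Ly\rfloor$ by connectors. For paths, $\|x-y\|$ is bounded below on $K$, so the two connectors are disjoint and all multiple points lie on the bridge. The slab containing the bridge is at distance of order $\tau L$ from $Lx$ and $Ly$. So the draft can be repaired, and in both models
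\[
\GL(\lfloor Lx\rfloor,\lfloor Ly\rfloor,L\ell)\ge r\Gamma(v,\ell')-r-7\eta L.
\]
In both bounds $(rv,r\ell')/L$ is within $O(\eta)$ of $(y-x,\ell)$, and $r\Gamma(v,\ell')=r\ell'\,\mathbf G^{\mathrm L}(v/\ell')$. Uniform continuity concludes the proof. Exchanging $x$ and $y$ shows that $\mathbf G^{\mathrm L}$ is even. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}
We will use that, when $\m(0)$ is integrable, the sum of $h$ over a bounded neighborhood of $jv$ is almost surely $o(|j|)$.

\begin{proof}[Proof of Lemma~\ref{lem:ltubes}]
Choose $k$ with $\E[X(0,k)]>kc$. Put $\beta_i^z:=X(ik,(i+1)k)\circ\theta_z$, and let $\zeta_i^z$ be the sum of $(h-H)^+$ over $\{z+ikv\}^{+k\ell}$. The Birkhoff limit of $\beta^z$ exceeds $kc$ with positive probability. That of $\zeta^z$ tends to $0$ almost surely as $H\to\infty$. So for some $H$, with positive probability, the first limit exceeds $kc$ and the second is less than $k\eta/2$. As in Lemma~\ref{lem:tubes}, there are infinitely many such $z$ with pairwise disjoint tubes $(z+k\Z v)^{+k\ell}$. These tubes satisfy (b).

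For (a), let $b$ be large in terms of $z$. Concatenate the bridges that realize $\beta_i^z$, for the indices with $[ik,(i+1)k]\subseteq[an+b,a'n-b]$. The first one starts at $z+(an+s)v$, where $b\le s<b+k$. Join $anv$ to this point by a monotone path to $(an+\lfloor b/2\rfloor)v$, a translate of a shortest path from $0$ to $z$, and another monotone path, and erase loops. For large $b$ this path has at most $s\|v\|_1+\|z\|_1\le s\ell$ steps, and stays in the slab between its endpoints. Do the same at the other end. The two added paths have mass $o(n)$, so we obtain the required bridge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $\Gamma=\Gamma(v,\ell)$. By Lemma~\ref{lem:ltubes}, the limit in Kingman's theorem is at least its mean $\Gamma$, so it equals $\Gamma$. By Lemma~\ref{lem:twosided}, $\limsup X(-n,n)/(2n)\le\Gamma$.

Fix an integer $C\ge2$ such that $\{0\}^{+(n\ell+R)}\subseteq\{|\phi|<Cn\}$ for all $n\ge1$. Let $c<\Gamma$ and $\eta>0$, and take $H$ and $N$ tubes from Lemma~\ref{lem:ltubes}. Let $\omega$ be a draft as in the statement. One of the tubes, say $\Theta$, contains at most $n\ell/N$ vertices of $\omega$. Let $\xi_-$ and $\xi_+$ be its bridges from $-Cnv$ to $0$ and from $nv$ to $Cnv$, and put $J:=\omega\cap(\xi_-\cup\xi_+)$. Uniformly in $\omega$,
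\[
\#J\le n\ell/N+O(1),\qquad h(J)\le Hn\ell/N+C\eta n+o(n).
\]
All multiple points of $\xi_-*\omega*\xi_+$ lie in $\omega$. By the choice of $C$, this draft can be repaired, and its repair is a bridge from $-Cnv$ to $Cnv$. By \eqref{eq:draft}, the repair has at most
\[
(2C-1)n\ell+2+n\ell_0+(2R+1)^d\#J
\]
vertices, which is at most $2Cn\ell$ when $N$ and $n$ are large. Therefore
\[
X(-Cn,Cn)\ge(2C-1)nc+\m_*(\omega)-2h(J)-o(n).
\]
The upper limit in the statement is thus at most $2C\Gamma-(2C-1)c+2H\ell/N+2C\eta$. Let $N\to\infty$, then $\eta\to0$ and $c\to\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Put $f(x):=\m^-(\{x\}^{+R})$, so that $\|f(0)\|_{d,1}<\infty$. Let $r:=\lceil\delta L\rceil$. For small $\delta$, all the points below lie in $\Lambda:=\{0\}^{+(C+1)L}$. The constants $C_i$ do not depend on $\delta$, $L$ or $H$.

\emph{Step 1: the negative part.} Let $f_t^*$ be the supremum over $n$ of the proportion of sites of $\{0\}^{+n}$ where $f>t$. Wiener's maximal inequality states that $\Pb(f_t^*>s)\le C_1\Pb(f(0)>t)/s$. As $d>1$, it gives $\E[(f_t^*)^{1/d}]\le C_2\Pb(f(0)>t)^{1/d}$. Hence, almost surely,
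\[
\Psi(H):=\int_H^\infty(f_t^*)^{1/d}\,\mathrm dt\xrightarrow[H\to\infty]{}0 .
\]
Let $x,y\in\Lambda$ satisfy $r\le|x_i-y_i|\le15dr$ for all $i$. Pick a uniform vertex $w$ in the box with opposite corners $x$ and $y$. Follow a monotone path that stays within a bounded distance of the segments $[x,w]$ and $[w,y]$. It visits a given site $u$ with probability at most
\[
C_3\big((1+\|u-x\|_\infty)^{1-d}+(1+\|u-y\|_\infty)^{1-d}\big).
\]
The sum of this bound over any set $D$ is at most $C_4(\#D)^{1/d}$. Apply this to $D=\Lambda\cap\{f>t\}$ and integrate over $t>H$. We find a monotone path $\pi$ from $x$ to $y$ with
\[
f(\pi)\le\kappa:=C_5\big(Hr+L\Psi(H)\big).
\]

\emph{Step 2: the positive part.} Let $\pi$ be a monotone path from $x$ to $y$ with at most $s:=3dr$ steps, where $x\in\{0\}^{+(C+1/2)L}$. Choose $\sigma\in\{-1,1\}^d$ with $\sigma_i(y_i-x_i)\ge0$ for all $i$. By Lemma~\ref{lem:upper} for $(v,\ell)=(\sigma,d+1)$ and Lemma~\ref{lem:net}, for large $L$ there is $z$ with $\|z-(x-2s\sigma)\|_\infty\le s$ and $X(0,6s)\circ\theta_z\le C_6r$. With $z':=z+6s\sigma$, we have
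\[
s\le\sigma_i(x_i-z_i)\le3s,\qquad2s\le\sigma_i(z_i'-y_i)\le5s .
\]
By Step 1 we can join $z$ to $x$ and $y$ to $z'$. This extends $\pi$ to a monotone path from $z$ to $z'$, which is a bridge. Hence $\m(\pi)\le C_6r+2\kappa$.

\emph{Step 3: conclusion.} Let $x,y$ be as in the statement. By Step 1, join both of them to $x+(2r,\dots,2r)$. Each of the two monotone paths $\pi$ has at most $3dr$ steps. Since $|\m|=\m+2\m^-$, Step 2 applied to the translates of $\pi$ gives
\[
|\m|(\pi^{+R})\le\sum_{\|u\|_\infty\le R}\m(\pi+u)+2f(\pi)\le C_7(r+\kappa).
\]
Also $\#\pi^{+R}\le C_8r$. Choose $H$ large, then $\delta$ small. Concatenate the two paths and erase loops.
\end{proof}

\section{Proof for independent masses}\label{sec:iid}
In this section we prove Theorem~\ref{thm:iid}. We use two known estimates for i.i.d.\ nonnegative masses, with constants that depend only on $d$:
\begin{gather}
\E[\AL(n)]\le Cn\,\|\m(0)\|_{d,1},\label{eq:martin}\\
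c\,\|\m(0)\|_{d,s_*}\le\mathbf s\le\mathbf a\le C\,\|\m(0)\|_{d,s_*}.\label{eq:BSV}
\end{gather}
The first is Theorem 2.3 of \cite{Mar}. The second is Theorem 1 and Remark 1 of \cite{BSV2}, where the lower bound comes from directed paths \cite{BSV1}. As in \cite{DGK,CZ}, we truncate the masses from below. Theorem~\ref{thm:repair} then lets a path go around the very negative sites.

\subsection{Holes}
Fix a large $M_0$. A site is \emph{bad} if it is within $\|\cdot\|_\infty$-distance $R$ of a site of mass less than $-M_0$. Two sites are \emph{$*$-adjacent} if their $\|\cdot\|_\infty$-distance is $1$. Let $E_k(x)$ be the event that $\{x\}^{+k}$ contains a $*$-connected set of bad sites with diameter $k$. Badness has finite range of dependence and small probability. Counting $*$-paths therefore shows that, for large $M_0$,
\begin{equation}\label{eq:peierls}
\Pb(E_k(x))\le\tfrac14(2R+3)^{-d}e^{-k}\qquad\text{for all }k\ge0.
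\end{equation}
In particular, the $*$-components of bad sites are finite. The \emph{hull} of such a component is its union with the finite connected components of its complement. Two hulls are nested or disjoint. If $x$ lies in a hull of diameter $k$, then $E_k(x)$ holds, so each site lies in finitely many hulls. We call the maximal hulls \emph{holes}.

For a hole $O$, let $\partial O$ be the set of sites outside $O$ that are $*$-adjacent to it, and let $O':=O^{+(R+1)}$. The set $\partial O$ is connected in $\Z^d$ (\cite[Lemma 2.23]{Kes}, see also \cite{Tim}). It contains no bad site, and by maximality it meets no hole. A site is \emph{safe} if it belongs to no $O'$. By \eqref{eq:peierls}, the origin is safe with probability at least $1/2$.

\begin{Lemma}\label{lem:bypass}
Let $\xi$ be an animal containing $0$, or a self-avoiding path starting from $0$. Let $\mathcal O$ be a family of holes that meet $\xi$, and assume that $\Omega:=\bigcup_{O\in\mathcal O}O'$ does not contain $0$. There is an object $\xi'$ of the same kind that has the same vertices as $\xi$ outside $\Omega$. Moreover, every vertex of $\xi'$ with mass less than $-M_0$ belongs to $\xi$, and to no hole of $\mathcal O$.
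\end{Lemma}
\begin{Lemma}\label{lem:holes}
There are finite constants $(\eps_K)_{K\ge0}$ tending to $0$ such that, almost surely, the following holds for each $K$ and all large $n$. For every animal $\xi\ni0$ with $n$ vertices, the union of the sets $O'$ over the holes of diameter at least $K$ that meet $\xi$ has at most $\eps_Kn$ sites.
\end{Lemma}

\subsection{Proof of Theorem~\ref{thm:iid}}
Only finitely many holes satisfy $0\in O'$. We call them \emph{exceptional}. They change the mass of any set by a bounded amount. Let $\GL\in\{\AL,\SL\}$. For a stationary ergodic field $f$ that is bounded below, let $\g[f]$ be the limit given by Theorem~\ref{thm:lattice}.

\emph{Step 1: masses bounded above.} Assume that $\m\le M_1$, with $M_1\ge0$. For $M>M_0$ put $\m_M:=\m\vee(-M)$, and let $\g_\infty:=\inf_M\g[\m_M]$. Clearly $\limsup\GL(n)/n\le\g_\infty$. The complement of the holes is infinite and connected, so there is an infinite self-avoiding path from $0$ with only finitely many masses below $-M_0$. Hence $\g_\infty\ge-M_0$.

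Let $\xi$ realize $\GL(n)[\m_M]$. For large $n$ we have $\m_M(\xi)\ge-(M_0+1)n$. So at most $(M_0+M_1+1)n/M$ vertices of $\xi$ have mass less than $-M$. Apply Lemma~\ref{lem:bypass} to the non-exceptional holes that contain such a vertex. By Lemma~\ref{lem:holes},
\[
\#\Omega\le(K+2R+2)^d(M_0+M_1+1)n/M+\eps_Kn .
\]
Given $\eps\in(0,1)$, this is at most $\eps n$ if we take $K$ and then $M$ large. Thus $|\#\xi'-n|\le\eps n$ and
\[
\m(\xi')\ge\m_M(\xi)-(M_0+M_1)\eps n-O(1).
\]
Reduce $\xi'$ to $\lceil(1-\eps)n\rceil$ vertices by removing final vertices, or leaves of a spanning tree rooted at $0$. This costs at most $2M_1\eps n$. Every large integer has the form $\lceil(1-\eps)n\rceil$, so
\[
(1-\eps)\liminf_{n\to\infty}\GL(n)/n\ge\g_\infty-(M_0+3M_1)\eps .
\]
Hence $\GL(n)/n\to\g_\infty$.

\emph{Step 2: the case $\|\m(0)^+\|_{d,s_*}<\infty$.} We have
\[
\GL(n)[\m\wedge M_1]\le\GL(n)\le\GL(n)[\m\wedge M_1]+\AL(n)[(\m-M_1)^+].
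\]
By \eqref{eq:BSV} and dominated convergence, $\mathbf a[(\m-M_1)^+]$ is finite and tends to $0$ as $M_1\to\infty$. By Step 1, $\GL(n)/n$ converges to a finite constant.

\emph{Step 3: the case $\|\m(0)^+\|_{d,s_*}=\infty$.} Let $f$ be equal to $\m^+\wedge M_1$ at safe sites and to $0$ elsewhere. Safety depends only on the indicators of the events $\{\m(x)<-M_0\}$. Where these events fail, we may take $\m$ equal to an i.i.d.\ field $\tilde\m$ that is independent of the indicators and stochastically dominates $\m$. Evaluate $f$ on a path that is optimal for $\tilde\m^+\wedge M_1$, and take expectations. This gives $\mathbf s[f]\ge\frac12\mathbf s[\m^+\wedge M_1]$, which tends to infinity with $M_1$ by \eqref{eq:BSV}.

Let $\xi$ realize $\SL(n)[f]$, and apply Lemma~\ref{lem:bypass} to all the non-exceptional holes that meet it. The path $\xi'$ keeps all safe vertices of $\xi$, and has at most $(1+\eps_0)n$ vertices. Hence
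\[
(\m\wedge M_1)(\xi')\ge f(\xi)-M_0(1+\eps_0)n-O(1).
\]
For large $M_1$ the right-hand side grows linearly, so $\#\xi'\to\infty$ and
\[
\limsup_{n\to\infty}\frac{\SL(n)[\m\wedge M_1]}n\ge\frac{\mathbf s[f]}{1+\eps_0}-M_0 .
\]
By Step 1 this upper limit is a limit. Letting $M_1\to\infty$ gives $\SL(n)/n\to\infty$, and hence $\AL(n)/n\to\infty$. \qed

\begin{proof}[Proof of Lemma~\ref{lem:bypass}]
For an animal, remove the holes $O\in\mathcal O$ and add the sets $\partial O$. For a path, first stop it at its last vertex outside $\Omega$. Each passage through a hole $O\in\mathcal O$ is preceded and followed by a vertex of $\partial O$. Replace it by a path in $\partial O$. The multiple points of the resulting walk lie in the sets $\partial O$, so $I^{+R}\subseteq\Omega$ and Theorem~\ref{thm:repair} applies. Every vertex that we have added is within distance $R$ of a site that is not bad, so its mass is at least $-M_0$.
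\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
The number of sites in question is at most $f_K(\xi)$, where
\[
f_K(x):=\sum_{k\ge K}(k+2R+3)^d\,\mathbf 1_{E_k(x)}.
\]
The events $E_k(x)$ are independent on each coset of $(2k+2R+1)\Z^d$. Applying \eqref{eq:martin} on each coset, and then \eqref{eq:peierls}, gives
\[
\E\big[\AL(n)[f_K]\big]\le C'n\sum_{k\ge K}(k+1)^{2d}e^{-k/d}.
\]
By Theorem~\ref{thm:lattice} and Fatou's lemma, $\AL(n)[f_K]/n$ converges almost surely to a constant bounded by $C'$ times this sum. We take for $\eps_K$ twice this bound.
\end{proof}

\section{Counterexamples: proof of Proposition~\ref{prop:sharp}}\label{sec:examples}
\subsection{The boundary of $\cX$}
Put unit masses on $\Z^d+U$, where $U$ is uniform on the unit cube. Then $\M<\infty$. Following a line of atoms parallel to $\e_1$ shows that $\ell\,\mathbf G(\e_1/\ell)\ge1$ for every $\ell>1$. On the other hand, almost surely no atom lies on $\R\e_1$. For fixed $L$, as $\ell\downarrow1$, the admissible animals and paths are confined to a shrinking neighborhood of $[0,L\e_1]$, so $\G(0,L\e_1,L\ell)=0$ eventually. The supremum in \eqref{eq:main} over $\{0\}\times\{\e_1\}\times(1,2]$ is therefore at least $1$ for every $L$.

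\subsection{The conditions on the negative part}
\emph{The construction.} Let $N_0=1$, and let each $N_k$ be a sufficiently large multiple of $8N_{k-1}$. Let $U_k$ be uniform on $\Z^d/N_k\Z^d$, with $U_{k+1}\equiv U_k$ modulo $N_k$. Translations act ergodically on the sequence $(U_k)$. The \emph{centers} of level $k\ge1$ are the points congruent to $U_k+(N_k/2,\dots,N_k/2)$ modulo $N_k$. Let $\Lambda_k$ be the set of sites having at least one coordinate congruent to that of $U_k$ modulo $N_k$. It avoids the cubes $\{c\}^{+N_j/4}$ around all centers of level $j\le k$.

Write $N=N_k$ and $\rho=\lceil N^{2/3}\rceil$. Around each center $c$ of level $k$, place periodically a \emph{reward}. This is a self-avoiding path with $N$ vertices in $\Lambda_{k-1}\cap\{c\}^{+\rho}$ that starts at $c+\rho\e_1$. It exists because $\rho^2/N_{k-1}$ is much larger than $N$. Also place a \emph{penalty} $\psi_k$, which is zero except as follows.
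\begin{itemize}
\item For (ii), $\psi_k(x):=N$ if $\|x-c\|_\infty=N/4$.
\item For (iii), let $J:=2^k$ and require $e^J\rho\le N/8$. Then
\[
\psi_k(x):=\frac{2N}{J\|x-c\|_\infty}\qquad\text{if }\rho<\|x-c\|_\infty\le e^J\rho\text{ and }x\notin c+\N\e_1 .
\]
\end{itemize}
Let $\m$ be the indicator of the union of all rewards, minus $\sum_k\psi_k$. This sum has almost surely finitely many nonzero terms at each site, and $\m\le1$.

\emph{Integrability.} In (ii), the origin carries a penalty of level $k$ with probability $O(1/N_k)$. If $k$ is the highest such level, then $\m(0)^-\le2N_k$. We choose $N_k$ with $\varphi(2N_k)\le2^{-k}N_k$, and get $\E[\varphi(\m(0)^-)]<\infty$.

In (iii), let $t_k:=2N/(Je^J\rho)$. Then $\psi_k\le e^Jt_k$ and $\Pb(\psi_k(0)>t)\le C(J\max(t,t_k))^{-d}$. Hence $\|\psi_k(0)\|_{d,s}\le C_sJ^{1/s-1}$, which is summable in $k$ for $s>1$. Since $\|\cdot\|_{d,s}$ is equivalent to a norm, $\|\m(0)^-\|_{d,s}<\infty$.

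\emph{The lower limit is at most $0$.} Let $n_k:=N_k^d$. By the Borel--Cantelli lemma, almost surely, for large $k$ no reward of level greater than $k$ is within distance $n_k$ of the origin.

In (ii), an animal with $n_k$ vertices that meets a reward of level $j\le k$ must also meet the wall around it. It gains at most $N_j$ from the reward and pays at least $N_j$ at the wall. So $\AL(n_k)\le0$.

In (iii), consider a self-avoiding path that meets the reward around a center $c$, and has both endpoints outside $\{c\}^{+e^J\rho}$. It has two vertices on each sphere $\|x-c\|_\infty=r$ with $\rho<r\le e^J\rho$. At most one of the two lies in $c+\N\e_1$. So the path pays at least $\sum_r2N/(Jr)\ge N$ around $c$. Thus at most two centers of each level give a net gain, and $\SL(n_k)\le2\sum_{j\le k}N_j=o(n_k)$.

\emph{The upper limit is positive with positive probability.} Consider the event that the origin is at distance between $N_k/7$ and $N_k/5$ from a center $c$ of level $k$, and that no penalty of higher level is within distance $N_k$ of the origin. Its probability is bounded below for large $k$, so it occurs infinitely often with positive probability.

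On this event, go from the origin to $\Lambda_{k-1}$ in at most $N_{k-1}$ steps. Continue inside $\Lambda_{k-1}\cap\{N_k/8<\|x-c\|_\infty<N_k/4\}$ to the half-line $c+\N\e_1$. Follow this half-line to $c+\rho\e_1$, and then follow the reward. After erasing loops we get a self-avoiding path with $O(N_k)$ vertices that contains the reward. Only its first $N_{k-1}$ steps can meet penalties, and these have level less than $k$. Its mass is therefore at least $N_k-o(N_k)$. Hence $\limsup\AL(n)/n\ge\limsup\SL(n)/n>0$ with positive probability. \qed

\appendix
\section{Three general lemmas}
The first lemma holds for any measure-preserving action of $\Z^d$, with $d\ge1$. The second is a known form of the superadditive ergodic theorem; compare \cite{AK} and the appendix of \cite{Ver}.

\begin{Lemma}\label{lem:net}
Let $T$ be an almost surely finite random variable. Almost surely, for all $C,\eps>0$ and all large $L$, every point of $\B(0,CL)$ is within distance $\eps L$ of some $z\in\Z^d$ with $T\circ\theta_z\le\eps L$.
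\end{Lemma}
\begin{proof}
By the ergodic theorem, the density of $\{z:T\circ\theta_z>j\}$ is the conditional probability of $\{T>j\}$ given the invariant $\sigma$-field. It tends to $0$ almost surely as $j\to\infty$. So for some $j$ and all large $L$, this set has too few points in $\B(0,(C+\eps)L)$ to contain all the vertices of a ball of radius $\eps L$. Finally, $j\le\eps L$ for large $L$.
\end{proof}

\begin{Lemma}\label{lem:twosided}
Let $X$ be a stationary, integrable, superadditive process such that $X(0,n)/n$ converges almost surely to a constant $\gamma$. Then $\limsup X(-n,n)/(2n)\le\gamma$ almost surely.
\end{Lemma}
\begin{proof}
Let $0<\eps<1$. By Lemma~\ref{lem:net} in dimension one, for large $n$ there is an integer $k\in[n,(1+2\eps)n]$ with $X(-k,n)\le(k+n)(\gamma+\eps)$. By superadditivity,
\[
X(-n,n)\le X(-k,n)+\sum_{-(1+2\eps)n\le i<-n}|X(i,i+1)|.
\]
By Birkhoff's theorem the sum is asymptotic to $2\eps n$ times a finite random variable. Let $\eps\to0$.
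\end{proof}

\begin{Lemma}\label{lem:concave}
Let $d\ge2$ and let $\mathbb F$ be $\mathbb Q$ or $\R$. Let $f$ be a bounded function on the nonzero points of $\B(0,1)\cap\mathbb F^d$. Assume that $f(\theta u+(1-\theta)u')\ge\theta f(u)+(1-\theta)f(u')$ whenever $u,u'$ are linearly independent and $\theta\in\mathbb F\cap[0,1]$. Then $f$ extends to a continuous concave function on $\B(0,1)$.
\end{Lemma}
\begin{proof}
Let $\beta<1$, and let $u,u'\in\B(0,\beta)$ be linearly independent. Prolong the segment from $u$ to $u'$ by a length between $(1-\beta)/2$ and $1-\beta$. Concavity along this line gives
\[
f(u)-f(u')\le\frac{4\sup|f|}{1-\beta}\,\|u-u'\|.
\]
For dependent $u,u'$, the same bound follows by passing through a point off their line and close to their midpoint. So $f$ is Lipschitz on each smaller ball, and extends continuously. The extension is concave by density.
\end{proof}

\end{document}
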